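# The power of choice in slowly resampled sparse graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

A bounded-degree graph connects $n$ single-server queues and is resampled at the epochs of a renewal process that does not depend on $n$. Each server receives tasks at rate $\lambda<1$ and forwards them to a shortest queue in its neighborhood. Such a system is known to mimic the power-of-choice scheme when the resampling rate diverges. At a bounded rate the queues stay correlated and the mean-field equations no longer apply.

We prove that the steady-state mean response time still has a limit as $n\to\infty$, and that this limit has order $\log(1/(1-\lambda))$ in heavy traffic whenever the holding times have exponential tails. We give an explicit formula for the leading constant. It holds for all topologies with a transitive local limit or subexponential growth, and for arbitrary topologies under periodic resampling.

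The formula reveals a phase transition. For a transitive limit of degree $d$ under Poisson resampling, the delay is within an additive constant of that of the power-of-$(d+1)$ scheme above an explicit critical rate, and has a strictly larger leading constant below it. The critical rate is always less than $0.55$ resamplings per mean service time, and it vanishes if and only if the limiting graph is infinite.

## 1 Introduction

We study $n$ exponential servers of unit rate, placed at the vertices of a sparse graph. Tasks appear at every server at rate $\lambda=1-\varepsilon$ and join a shortest queue among that server and its neighbors. From time to time the graph is replaced by an independent copy, for instance by assigning the servers to the vertices of a fixed topology in a new random order.

Goldsztajn, Borst and van Leeuwaarden [10] introduced this model and derived its fluid limit when the resampling rate tends to infinity with $n$. For a $d$-regular topology the limit is that of the power-of-$(d+1)$ scheme [14, 20], whose mean response time is

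$$R^*(\lambda)=\frac1\lambda\sum_{i\ge1}\lambda^{((d+1)^i-1)/d}=\log_{d+1}\frac1\varepsilon+O(1)\qquad\text{as }\varepsilon\to0. \tag{1}$$

Without resampling the delay can be exponentially larger. On static disjoint triangles it is at least $1/(3\varepsilon)$, by comparison with a pooled queue.

This raises the question of how fast the graph has to change to obtain the power of choice. As observed in [10], a bounded resampling rate brings in the difficulties of static sparse graphs, for which no closed fluid equations are known. We show that a bounded rate nevertheless suffices, and we identify the rate that is needed.

### 1.1 Overview of the main result

Let $R(\lambda)$ be the limit of the steady-state mean response time as $n\to\infty$. Our main result is

$$R(\lambda)\sim\frac1{\theta^*}\log\frac1\varepsilon ,$$

where $\theta^*$ is given by an explicit isoperimetric formula. In the regular case we sharpen this to an additive error $O(1)$ above a critical resampling rate. Some consequences follow.

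| Topology | Resampling | $R(\lambda)$ as $\varepsilon\to0$ |
|---|---|---|
| Any $d$-regular topology | Periodic, any period | $R^*(\lambda)+O(1)$ |
| Ring, tori, random regular graphs | Poisson, any rate $\mu>0$ | $R^*(\lambda)+O(1)$ |
| Any transitive local limit | Poisson, $\mu\ge0.55$ | $R^*(\lambda)+O(1)$ |
| Disjoint triangles | Poisson, $\mu>\mu_c=0.4068\ldots$ | $R^*(\lambda)+O(1)$ |
| Disjoint triangles | Poisson, $\mu\le\mu_c$ | $\sim\log(1/\varepsilon)\big/\big(3\operatorname{arcosh}(1+\mu/6)\big)$ |

The formula has a simple interpretation. A fraction $\varepsilon$ of the servers must be idle. If a server lies $k$ tasks below the average with probability about $e^{-\theta k}$, then the average must be about $\theta^{-1}\log(1/\varepsilon)$.

Two mechanisms compete to produce such a *deep* server. It can sink alone over many resampling periods, while attracting all the tasks of its neighbors. Alternatively, a set of servers with a small boundary can sink together during one long period. Resampling penalizes only the second mechanism.

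The main challenge is to prove that nothing else contributes, uniformly as $\lambda\to1$. We first remove the boundary at zero and bound an exponential moment of the depth in the resulting free system. This moment contracts over short holding times. Over long ones we compute its growth rate by a soft-maximum Lyapunov function. On graphs of exponential growth, we localize this function by combining positive correlations with a covering argument. Finally, we restore the boundary by starting the system from a very high flat state.

### 1.2 Related work

The closest work is [10], which treats diverging resampling rates. Fernley and Gerencsér [5] consider a hypergraph whose memberships are swapped at a given rate. For small $\lambda$ they study the longest queue, mixing and propagation of chaos. Dynamic hypergraphs in the balls-and-bins setting appear in [11]. To our knowledge, heavy traffic has not been analyzed before for bounded resampling rates.

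For static graphs with diverging degrees, mean-field behavior is established in [2, 15, 18]. For sparse static graphs, Ganguly and Ramanan [8] obtain hydrodynamic limits over finite time intervals, and the finite-horizon step in our Theorem 1 is a simple version of their argument. Simulations and approximations in [9, 10, 19] indicate that sparse topologies perform worse than the power-of-choice scheme; see [3] for a discussion. Proposition 2 proves the corresponding inequality for transitive limits.

We borrow several ideas. The hyperbolic cosine potential in Lemma 1 is from Peres, Talwar and Wieder [17]. The role of pooled sets of servers in rare events is familiar from Foley and McDonald [6]. Lemma 3 is modeled on chessboard estimates [7], with the correlation inequality of Harris [13] replacing reflection positivity. The boundary estimate in Proposition 1 is a version of Olson's theorem [16], proved by the method of atoms; see Hamidoune [12].

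### 1.3 Some basic notation

We write $m(\nu)$ for the mean of a law $\nu$ on $\mathbb Z$, and $\mathrm{Poi}(t)$ for a Poisson variable with mean $t$. We set

$$h(\theta):=e^\theta+e^{-\theta}-2,$$

and note that $h(\theta)\le2\theta^2$ for $|\theta|\le1$. Distances and connectivity ignore edge directions, and $B_r(v)$ is the ball of radius $r$ around $v$. The letter $C$ denotes finite constants that may change from line to line.

### 1.4 Organization of the paper

Section 2 describes the model and Section 3 states the main results. Section 4 examines the critical rate, and Section 5 treats the equilibrium at a fixed load. The heavy-traffic results are proved in Section 6. Two auxiliary proofs are deferred to Appendix A.

## 2 Model description

The servers are the vertices of a simple directed graph; undirected graphs are the symmetric case. Let $N(u)$ consist of $u$ and its out-neighbors, and let

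$$N^-(S):=\{u:N(u)\cap S\ne\emptyset\}\supset S.$$

Two distinct vertices are *linked* if they belong to a common set $N(u)$.

Every vertex has an arrival clock of rate $\lambda<1$ and a service clock of rate one, all independent and Poisson. An arrival at $u$ carries a uniformly random ordering of $N(u)$ and joins the first shortest queue in that ordering. A service ring removes a task if there is one, and is *wasted* otherwise. The queue length at $v$ is $X_v$.

The graph is replaced by an independent sample at the epochs of an independent stationary renewal process on $\mathbb R$. The holding time $T>0$ has finite mean, and we assume that the limit

$$\kappa:=-\lim_{t\to\infty}\frac1t\log P(T>t)\in[0,\infty]$$

exists. Thus $\kappa=\mu$ for Poisson resampling at rate $\mu$, and $\kappa=\infty$ for periodic resampling. In the *static* case the graph is sampled only once.

**Assumption 1.** The law of the graph on $n$ vertices is invariant under permutations, and all in- and outdegrees are at most a constant $\Delta$. For each $r$, the empirical distribution of the rooted balls of radius $r$ converges in probability to the law of $B_r(o)$ in a random connected rooted graph $(G,o)$. The root has an out-neighbor with positive probability.

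We call $G$ *$d$-regular* if all its in- and outdegrees equal $d$, and then write $D:=d+1$. We call it *transitive* if it is a deterministic vertex-transitive graph. It has *subexponential growth* if $|B_r(o)|$ is bounded by a deterministic sequence of the form $e^{o(r)}$.

Run the dynamics on the fixed graph $G$, starting from i.i.d. queue lengths with law $\nu$. Let $\Phi_t\nu$ be the law of $X_o(t)$, averaged over $G$. In the *free system* every service ring decreases $X_v$, which may become negative. The corresponding map is $\tilde\Phi_t$, and it commutes with integer shifts. We use four basic facts.

**Monotonicity.** Two copies driven by the same clocks and orderings remain ordered, also when the lower copy is free. Indeed, an arrival could break $X\le X'$ only by joining $v$ in the lower copy and $v'\neq v$ in the upper copy, with $X_v=X'_v$. But then $X'_v=X_v\le X_{v'}\le X'_{v'}\le X'_v$. So $v$ and $v'$ are tied in both copies, and the common ordering cannot select them differently.

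**Locality.** Influence travels along time-ordered chains of arrivals at vertices a bounded distance apart. The expected number of such chains of length $k$ reaching $v$ by time $t$ is at most $(Ct)^k/k!$. Hence $X_v(t)$ is determined by the data in $B_r(v)$, except with a probability that vanishes as $r\to\infty$, uniformly in the graph and the initial state. This also constructs the process on infinite graphs.

**Mass transport.** As a local limit of finite graphs, $(G,o)$ satisfies $E\sum_vf(o,v)=E\sum_vf(v,o)$ for nonnegative isomorphism-invariant $f$, also in the presence of i.i.d. marks [1]. In particular, transitive limits are regular. Let $\underline X:=\min_{v\in N(o)}X_v$. Equating the effect of the tasks received by $o$ with that of the tasks sent by $o$ gives

$$\frac d{dt}E\phi(X_o)=\lambda E[\phi(\underline X+1)-\phi(\underline X)]-E\big[(\phi(X_o)-\phi(X_o-1))\mathbf 1_{\{X_o>0\}}\big]. \tag{2}$$

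The indicator is absent in the free system. We apply (2) to Lipschitz and exponential functions. These remain integrable because each queue makes at most $\mathrm{Poi}((\Delta+2)t)$ jumps by time $t$. In particular,

$$\frac d{dt}m(\Phi_t\nu)=(\Phi_t\nu)(\{0\})-\varepsilon\qquad\text{and}\qquad m(\tilde\Phi_t\nu)=m(\nu)-\varepsilon t. \tag{3}$$

**Association.** A law is associated if increasing functions are nonnegatively correlated. Harris [13] proved that a monotone Markov chain on a finite partially ordered set preserves association if it jumps only between comparable states. By truncation and locality, both of our systems are therefore associated at all times, on any fixed graph and from independent initial values.

## 3 Heavy-traffic limit

The steady state is obtained by starting the system empty at time $-t$ and letting $t\to\infty$. Let $q_n(i)$ be the resulting fraction of servers with at least $i$ tasks at time zero. By Little's law, the mean response time is $R_n:=\lambda^{-1}E\sum_{i\ge1}q_n(i)$.

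Let $T_0$ be the time since the last resampling, which has density $P(T>t)/ET$. Let $T_1,T_2,\dots$ be the preceding holding times, and define the monotone limits

$$\nu^\infty:=\lim_{j\to\infty}\Phi_{T_1}\cdots\Phi_{T_j}\delta_0\qquad\text{and}\qquad\nu^*:=\Phi_{T_0}\nu^\infty .$$

In the static case let $\nu^*:=\lim_{t\to\infty}\Phi_t\delta_0$. Put $q(i):=\nu^*([i,\infty))$.

**Theorem 1.** *Under Assumption 1, in both the resampled and the static case, the above limits exist and $E\|q_n-q\|_1\to0$. In particular, $R_n\to R(\lambda):=E[m(\nu^*)]/\lambda<\infty$.*

Suppose for the rest of this section that $\kappa>0$. For a finite nonempty vertex set $S$, define

$$\psi_S(\theta):=|S|\big(e^{\theta/|S|}-1\big)+|N^-(S)|\big(e^{-\theta/|S|}-1\big)\qquad\text{and}\qquad\Lambda(\theta):=\sup_S\psi_S(\theta).$$

Here and below, $S$ ranges over the types $(|S|,|N^-(S)|)$ that occur in $G$ with positive probability. Each $\psi_S$ is convex, vanishes at zero and satisfies $\psi_S(\theta)\le|S|h(\theta/|S|)\le h(\theta)$ for $\theta\ge0$.

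Let $\theta_S$ be the positive solution of $\psi_S(\theta)=\kappa$, with $\theta_S:=\infty$ if $\kappa=\infty$. Then $\inf_S\theta_S>0$, and by convexity

$$\Lambda(\theta)<\kappa\qquad\text{for all }0<\theta<\inf_S\theta_S. \tag{4}$$

Next, average over the indegree of the root and set

$$a_\theta(t):=Ee^{t\psi_{\{o\}}(\theta)}\qquad\text{and}\qquad\theta_0:=\sup\{\theta\ge0:Ea_\theta(T)\le1\}.$$

Note that $Ea_\theta(T)=Ee^{\theta\xi}$, where $\xi$ is the difference of conditionally independent Poisson variables with means $T$ and $|N^-(\{o\})|T$. This variable has negative mean, has a finite exponential moment and can be positive. Hence $0<\theta_0<\infty$, and $Ea_\theta(T)<1$ for $0<\theta<\theta_0$. If $G$ is $d$-regular, then $\theta_0=\log D$. Finally, let

$$\theta^*:=\min\Big\{\theta_0,\ \inf_S\theta_S\Big\}.$$

**Theorem 2.** *Suppose that Assumption 1 holds and $\kappa>0$. Then*

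$$\frac1{\theta^*}\le\liminf_{\lambda\to1}\frac{R(\lambda)}{\log(1/\varepsilon)}\le\limsup_{\lambda\to1}\frac{R(\lambda)}{\log(1/\varepsilon)}<\infty .$$

*The limit exists and equals $1/\theta^*$ if one of the following conditions holds.*

*(a) $G$ is transitive.*

*(b) $G$ has subexponential growth.*

*(c) $\kappa\ge h(\theta_0)$, which includes all bounded holding times.*

For $d$-regular $G$, define the *critical rate*

$$\kappa_c:=\Lambda(\log D)\ge0.$$

**Theorem 3.** *Suppose that Assumption 1 holds and $G$ is $d$-regular. Assume either that $\kappa>\kappa_c$ and (a) or (b) holds, or that $\kappa>d^2/(d+1)$. Then*

$$R(\lambda)=\log_{d+1}\frac1{1-\lambda}+O(1)\qquad\text{as }\lambda\to1.$$

*If instead $0<\kappa<\kappa_c$, then $\liminf_{\lambda\to1}R(\lambda)/R^*(\lambda)>1$.*

**Remark 1.** The fluid limit in [10] depends only on the outdegree distribution, whereas $\theta_0$ depends on the indegrees. By Jensen's inequality, $\theta_0\le\log E|N(o)|$, with equality only if the indegree is constant. So at a bounded rate, uneven indegrees always increase the leading constant.

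**Remark 2.** We take $n\to\infty$ before $\lambda\to1$. We do not know whether the formula in Theorem 2 holds for every bounded-degree limit when $\kappa$ is small, and we make no heavy-traffic claim for static graphs.

## 4 Properties of the critical rate

Disjoint cliques have the largest critical rate, and infinite transitive graphs have the smallest.

**Proposition 1.** *Let $G$ be $d$-regular.*

*(i) We have $\kappa_c\le D\,h(\log(D)/D)<0.55$. The first inequality is an equality for the clique on $D$ vertices, and in that case*

$$\theta^*=\min\big\{\log D,\ D\operatorname{arcosh}(1+\kappa/(2D))\big\}.$$

*(ii) If $G$ is transitive, then $\kappa_c=0$ if and only if $G$ is infinite.*

*Proof.* Let $s:=|S|$, so that $|N^-(S)|\ge\max\{s,D\}$. If $s\ge D$, then $\psi_S(\theta)\le sh(\theta/s)\le Dh(\theta/D)$. If $s\le D$, then $\psi_S(\theta)\le f(1/s)$, where

$$f(x):=\frac{e^{\theta x}-1}x+D(e^{-\theta x}-1)$$

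is convex on $[1/D,1]$. Therefore $\Lambda(\theta)\le\max\{\psi_{\{o\}}(\theta),Dh(\theta/D)\}$, with equality for the clique. Moreover, $\psi_{\{o\}}\le0$ on $[0,\log D]$.

For the numerical bound, put $y:=\log(D)/D\le1/e$. The function $h(y)/y^2$ is increasing and $Dy^2\le4/e^2$. Hence $Dh(y)\le4h(1/e)<0.55$, which completes the proof of (i).

If $G$ is finite, then its whole vertex set has $\psi_S(\log D)>0$. Suppose that $G$ is infinite and transitive. Let $c(S):=|N^-(S)|-|S|$, and let $c$ be its minimum over finite nonempty sets. If no edge enters $S$, then by regularity none leaves it. Since $G$ is connected and infinite, $c\ge1$.

Call a minimizer of least cardinality an *atom*, and denote this cardinality by $a$. We have

$$c(S\cup S')+c(S\cap S')\le c(S)+c(S'),$$

so two atoms that intersect must coincide. By transitivity, the atoms partition the vertices. Also, every vertex belongs to $N^-(A)\setminus A$ for the same number $k$ of atoms $A$.

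Let each vertex send unit mass to all the vertices of these $k$ atoms. Mass transport gives $ka=c$, so $c\ge a$. Since $a+c\ge D$, it follows that $c\ge D/2$. Thus, for $s\ge2$,

$$\Big(\frac{|N^-(S)|}s\Big)^s\ge\Big(1+\frac D{2s}\Big)^s\ge\Big(1+\frac D4\Big)^2\ge D.$$

Because $\psi_S(\theta)=(e^{\theta/s}-1)(s-|N^-(S)|e^{-\theta/s})$, we obtain $\psi_S(\log D)\le0$. Singletons give zero, so $\kappa_c=0$. ∎

The table in Section 1.1 follows from Theorems 2 and 3 and Proposition 1.

## 5 Equilibrium behavior

### 5.1 Convergence of stationary distributions

*Proof of Theorem 1.* A task never joins a longer queue than the one where it appears. Taking $e^\beta=\lambda^{-1/2}$, the function $f:=n^{-1}\sum_ve^{\beta X_v}$ therefore has drift at most $1-(1-\sqrt\lambda)^2f$ on every graph. From an empty start,

$$E[f\mid\text{resampling times}]\le(1-\sqrt\lambda)^{-2}. \tag{5}$$

By (2), the same bound holds for $\int e^{\beta x}\nu(dx)$ whenever $\nu$ is obtained from $\delta_0$ by composing maps $\Phi_t$. Hence all the monotone limits exist.

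We next show that the initial state is forgotten uniformly in $n$. Couple a stationary system $X$ with a system $X'\le X$ that is empty at time zero, and let

$$e_n(t):=\frac1nE\sum_v\big(X_v(t)-X'_v(t)\big).$$

The sum never increases, and it drops by one at each service ring where $X'_v=0<X_v$.

Fix $\delta>0$. By (5), there is $K$ such that $n^{-1}E\sum_vX_v\mathbf 1_{\{X_v>K\}}\le\delta/2$ for all $n$. If $e_n(t)\ge\delta$, then the expected fraction of servers with $X'_v(t)<X_v(t)\le K$ is at least $\delta/(2K)$.

Condition on the past and on all the graphs. With probability at least $e^{-\Delta-1}P(\mathrm{Poi}(1)\ge K)$, such a server has $K$ service rings in $[t,t+1]$ and no arrival occurs in its current set $N^-(\{v\})$. In that case the sum drops at $v$. Thus $e_n(t+1)\le e_n(t)-c$ whenever $e_n(t)\ge\delta$, with $c>0$ independent of $n$. Since $e_n(0)$ is bounded, $\sup_ne_n(t)\to0$.

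It remains to consider a system started empty at a fixed time $-t$. Condition on the resampling times, and suppose that the empirical queue length distribution at the start of a period converges in probability to $\nu$.

The new graph is independent of the queues and invariant under permutations. Therefore the balls of radius $r$ around two uniformly chosen vertices converge jointly to two independent copies of $B_r(o)$ with i.i.d. marks of law $\nu$. By locality, the fraction of queues of length $i$ after a further time $s$ has mean tending to $(\Phi_s\nu)(\{i\})$ and vanishing variance.

Induction over the finitely many periods identifies the limit at time zero, and (5) upgrades the convergence to convergence of the expected $\ell_1$-distance. Letting $t\to\infty$ completes the proof. ∎

### 5.2 Lower bounds for the equilibrium

By locality, $\Phi_T\nu^\infty$ has the same law as $\nu^\infty$ when $T$ is an independent holding time. Integrate (2) over one holding time with $\phi(x)=(x-i)^+$, or let $t\to\infty$ in the static case. We obtain

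$$P(X_o\ge i+1)=\lambda P(\underline X\ge i)\qquad\text{for all }i\ge0. \tag{6}$$

Here $X$ is the configuration at time $T_0$ started from i.i.d. values of law $\nu^\infty$, or the limiting configuration in the static case. In particular, $P(X_o=0)=\varepsilon$.

**Proposition 2.** *Under Assumption 1, the following hold in both the resampled and the static case.*

*(i) If $G$ is transitive, then $Eq(i)\ge\lambda^{(D^i-1)/d}$ for all $i$. Hence $R(\lambda)\ge R^*(\lambda)$ at every load.*

*(ii) If $G$ is $d$-regular, then $R(\lambda)\ge\log_D(1/\varepsilon)-C$, with $C$ depending only on $d$.*

*(iii) For each $\lambda$ there is $C$ such that $Eq(i)\ge e^{-Ci\log(i+1)}$ for all $i$.*

*Proof.* For (i), apply association conditionally on the resampling times, followed by Jensen's inequality. Then (6) gives $Eq(i+1)\ge\lambda E[q(i)^D]\ge\lambda(Eq(i))^D$.

For (ii), a union bound, mass transport and (6) give $P(X_o\le i)\le\varepsilon+DP(X_o\le i-1)$. Thus $P(X_o\le i)\le\varepsilon D^{i+1}$. Now sum $P(X_o>i)$ over $i+1\le\log_D(1/\varepsilon)$.

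For (iii), choose $t>0$ such that the graph is unchanged during $[-t,0]$ with positive probability. If this interval contains $(\Delta+1)i$ arrivals at $o$ and no service ring in $N(o)$, then $X_o\ge i$ at time zero. ∎

By (iii), the doubly exponential tail of the power-of-choice scheme is lost at every bounded rate. Theorem 3 therefore concerns an equilibrium that really differs from the mean-field one.

## 6 Proof of the heavy-traffic limit

Throughout this section $\kappa>0$ and $\lambda\ge1/2$. Constants do not depend on $\lambda$, on time or on the initial law. Put $\bar m:=Em(\nu^\infty)$. Since $ET_0<\infty$, equation (3) gives

$$\lambda R(\lambda)=\bar m+O(1), \tag{7}$$

so it suffices to estimate $\bar m$.

### 6.1 Lower bound

We use the following form of Cramér's theorem [4, Theorem 2.2.3]. If $\xi_1,\xi_2,\dots$ are i.i.d. with rate function $\mathcal I$ and $x'<x$, then

$$P(\xi_1+\dots+\xi_j>x'j)\ge e^{-j(\mathcal I(x)+o(1))}.$$

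By convex duality, $\log Ee^{\theta\xi_1}=\sup_x\{\theta x-\mathcal I(x)\}$.

**Proposition 3.** *We have $\liminf_{\lambda\to1}\bar m/\log(1/\varepsilon)\ge1/\theta^*$.*

*Proof.* Fix $\delta\in(0,1)$ and an integer $k\ge(1+\delta)\bar m$. Markov's inequality gives $E\nu^\infty([0,k])\ge\delta/2$. Start a holding period from i.i.d. queue lengths of law $\nu^\infty$. By (6), the expected number of wasted rings at the root during this period is $\varepsilon ET$.

First let $\theta>\theta_S$ for some $S$. Choose $r$ such that $B_r(o)$ contains a set of this type with positive probability, and call that set $S$. By Jensen's inequality, all its queues start at or below $k$ with conditional probability at least $(\delta/2)^{|S|}$.

Let $W$ be the difference of independent Poisson processes of rates $|S|$ and $|N^-(S)|$. The number of service rings in $S$ minus the number of arrivals in $N^-(S)$ stochastically dominates $W$. If this difference exceeds the initial number of tasks in $S$, then a ring has been wasted. By mass transport, the expected number of wasted rings in $B_r(o)$ is at most $C\varepsilon$. Hence

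$$P(T>t)\,P\big(W(t)>|S|k\big)\le C\varepsilon\qquad\text{for all }t.$$

The variable $W(1)/|S|$ has cumulant generating function $\psi_S$, and $\psi_S(\theta)>\kappa$. So there are $0<x'<x$ with $\theta x'>\mathcal I(x)+\kappa$. Taking $t=\lceil k/x'\rceil$ gives $e^{-\theta k}\le C\varepsilon$, provided that $k$ exceeds a constant $k_0$.

Now let $\theta>\theta_0$. Follow a tagged server for $j$ periods. At the start of each period, place it at the root of a fresh copy of $G$, and give the other vertices i.i.d. values from the current queue length law. The tagged server then has this same law, so it wastes $\varepsilon jET$ rings on average.

In each period, its service rings minus the arrivals in $N^-(\{o\})$ dominate an independent copy of the variable $\xi$ from Section 3. Therefore

$$\frac\delta2\,P(\xi_1+\dots+\xi_j>k)\le\varepsilon jET.$$

Since $Ee^{\theta\xi}>1$, there are $0<x'<x$ with $\theta x'>\mathcal I(x)$. Taking $j=\lceil k/x'\rceil$ again gives $e^{-\theta k}\le C\varepsilon$ for $k\ge k_0$.

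Choose $k=\lceil(1+\delta)\bar m\rceil+k_0$. Let $\lambda\to1$, and then let $\delta\to0$ and $\theta\downarrow\theta^*$. ∎

### 6.2 Spread of the free system

For a law $\nu$ on $\mathbb Z$ with all exponential moments, define

$$M_\theta(\nu):=\int e^{\theta(m(\nu)-x)}\nu(dx)\qquad\text{and}\qquad w(\nu):=\int|m(\nu)-x|\,\nu(dx).$$

We call $m(\nu)-x$ the *depth* of a queue of length $x$. From now on the i.i.d. holding times are indexed forward in time. Let $\tilde\nu_0:=\delta_0$ and $\tilde\nu_j:=\tilde\Phi_{T_j}\tilde\nu_{j-1}$.

**Lemma 1.** *For all $\theta$ and $t$ we have $M_\theta(\tilde\Phi_t\nu)\le e^{h(\theta)t}M_\theta(\nu)$. Moreover, $\sup_{j,\lambda}Ee^{Kw(\tilde\nu_j)}<\infty$ for every $K>0$.*

*Proof.* Let $Z_v(t):=m(\nu)-\varepsilon t-X_v(t)$ and $Z^*:=\max_{v\in N(o)}Z_v$. By (2),

$$\frac d{dt}Ee^{\theta Z_o}=\big[h(\theta)-\varepsilon(e^{-\theta}-1+\theta)\big]Ee^{\theta Z_o}-\lambda(1-e^{-\theta})E\big[e^{\theta Z^*}-e^{\theta Z_o}\big].$$

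The subtracted terms are nonnegative for either sign of $\theta$, which proves the first claim.

For $0<\beta\le1$, put $\Gamma:=M_\beta+M_{-\beta}$, $\Gamma_t:=\Gamma(\tilde\Phi_t\nu)$ and $g(z):=2\sinh(\beta z)$. Adding the equations for $\theta=\pm\beta$ yields

$$\Gamma_t'\le2\beta^2\Gamma_t-\frac\beta4E[g(Z^*)-g(Z_o)].$$

With a probability bounded away from zero, the root has an out-neighbor and no clock that can affect either vertex rings before time one. This event is independent of their initial depths $Z$ and $Z'$, which are i.i.d. with mean zero. Also, $g'(z-s)\ge e^{-1}g'(z)$ for $0\le s\le1$. For $t\le1$, the last expectation is therefore at least a constant times $E|g(Z)-g(Z')|$.

We show in Appendix A that

$$E|g(Z)-g(Z')|\ge\tfrac13E|g(Z)|. \tag{8}$$

Since $E|g(Z)|\ge\Gamma_0-2$, integration gives a constant $c\in(0,1)$, independent of $\beta$, such that

$$\Gamma_t\le\chi(t)\Gamma_0+2e^{2\beta^2t},\qquad\text{where }\chi(t):=e^{2\beta^2t}\big(1-c\beta(t\wedge1)\big).$$

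Take $p:=K/\beta$, with $\beta$ so small that $p\ge1$, $Ee^{2K\beta T}<\infty$ and

$$E\chi(T)^p\le E\exp\big(2K\beta T-cK(T\wedge1)\big)<1.$$

This is possible by dominated convergence, because $\kappa>0$. Minkowski's inequality and independence give

$$\|\Gamma(\tilde\nu_j)\|_p\le\|\chi(T)\|_p\,\|\Gamma(\tilde\nu_{j-1})\|_p+C,$$

so these norms are bounded. Finally, $e^{\beta w(\nu)}\le\Gamma(\nu)$ by Jensen's inequality. ∎

### 6.3 A single deep server

Consider the free system with i.i.d. initial values, and write $Y_v:=a-X_v$ for a constant $a$. A service ring raises $Y_v$ by one. An arrival at $u$ lowers $Y$ at a vertex $J(u)$ that maximizes $Y$ on $N(u)$.

**Lemma 2.** *Let $c:=(\Delta+1)^2$. For all $\theta,t,L>0$,*

$$E\big[e^{\theta Y_o(t)};Y_o(0)>2L\big]\le E\big[e^{\theta Y_o(0)}\big]\Big\{e^{c\varepsilon t}a_\theta(t)+e^{(e^\theta-1)t}\big[cP(Y_o(0)>L)+P(\mathrm{Poi}(ct)\ge L)\big]\Big\}.$$

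*Proof.* Let $\mathcal E$ be the event that the following two conditions hold:

- every vertex linked to $o$ starts with $Y_v\le L$;
- the service rings at these vertices and the arrivals in $N^-(\{o\})$ number fewer than $L$ in total by time $t$.

The square bracket in the statement bounds $P(\mathcal E^c)$.

On $\mathcal E\cap\{Y_o(0)>2L\}$, the root remains strictly deeper than every vertex linked to it, so it receives all the arrivals in $N^-(\{o\})$. Its increment then equals its service rings minus these arrivals. That difference is independent of $Y_o(0)$, and its exponential moment is at most $e^{c\varepsilon t}a_\theta(t)$.

On $\mathcal E^c$, bound the increment by the number of service rings at $o$. This number, $Y_o(0)$ and $\mathcal E$ are independent. ∎

### 6.4 Long holding times

Call a pair $(\theta,\rho)$ of positive numbers *admissible* if there are $C$ and $\varepsilon_0>0$ such that

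$$M_\theta(\tilde\Phi_t\nu)\le Ce^{\rho t}M_\theta(\nu)\qquad\text{for all }\nu,\ t\ge0\text{ and }\varepsilon\le\varepsilon_0.$$

By Lemma 1, $(\theta,h(\theta))$ is always admissible. The next proposition gives the rate that matches the lower bound.

**Proposition 4.** *If $G$ is transitive or has subexponential growth, then $(\theta,\rho)$ is admissible whenever $\rho>\max\{\Lambda(\theta),0\}$.*

The transitive case needs the following estimate, proved in Appendix A.

**Lemma 3.** *Suppose that $G$ is transitive and $Ee^{\theta Y_o(0)}\le2$. For every finite vertex set $A$, all $0<\alpha\le\theta$ and all $s,k\ge0$,*

$$P\big(Y_v(s)\ge k\text{ for all }v\in A\big)\le\Big[3\exp\Big(s\big(h(\alpha)+\varepsilon\alpha\big)-\frac{\alpha k}2\Big)\Big]^{|A|}.$$

*Proof of Proposition 4.* Choose the integer $a$ with $e^{-\theta}<\int e^{\theta(a-x)}\nu(dx)\le1$. Then

$$M_\theta(\tilde\Phi_t\nu)\le e^\theta M_\theta(\nu)\,Ee^{\theta Y_o(t)}.$$

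It therefore suffices to prove $Ee^{\theta Y_o(t)}\le Ce^{\rho t}$ for i.i.d. initial values with $Ee^{\theta Y_o(0)}\le2$. Put $\rho_0:=\max\{\Lambda(\theta),0\}$ and $\eta:=(\rho-\rho_0)/4$.

*Step 1: a soft maximum.* Take summable weights $\omega_v\ge0$ with $\omega_o=1$, and $0<\beta\le\min\{1,\theta\}$. Define

$$F(y):=\Big(\sum_v\omega_ve^{\beta y_v}\Big)^{\theta/\beta}\ge e^{\theta y_o}\qquad\text{and}\qquad\pi_v:=\frac{\omega_ve^{\beta y_v}}{\sum_u\omega_ue^{\beta y_u}}.$$

Changing $y_v$ by $\pm1$ multiplies $F$ by

$$\big(1+(e^{\pm\beta}-1)\pi_v\big)^{\theta/\beta}\le e^{\theta\pi_v(\pm1+\beta)}\le e^{\pm\theta\pi_v}+C\beta\pi_v.$$

Moreover, $\sum_u\max_{N(u)}\pi\le\Delta+1$. Hence the generator $\mathcal L$ of $Y$ satisfies

$$\frac{\mathcal LF}F\le\mathcal H(\pi)+C(\beta+\varepsilon)+\theta\sum_u\Big(\max_{N(u)}\pi-\pi_{J(u)}\Big), \tag{9}$$

where the last sum is averaged over tie-breaking, $C$ depends only on $\theta$ and $\Delta$, and

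$$\mathcal H(\pi):=\sum_v\big(e^{\theta\pi_v}-1\big)+\sum_u\big(e^{-\theta\max_{N(u)}\pi}-1\big).$$

We claim that $\mathcal H(\pi)\le\Lambda(\theta)$. By $\ell_1$-continuity we may assume that $\pi$ has finite support. Order the support so that $\pi$ is nonincreasing, and consider the simplex of probability vectors that are nonincreasing in this order.

On this simplex each maximum is a fixed coordinate, so $\mathcal H$ is convex. The extreme points are the uniform distributions on initial segments $S$, and at these points $\mathcal H=\psi_S(\theta)$. This proves the claim.

Fix $\beta$ and $\varepsilon_0$ so that the term $C(\beta+\varepsilon)$ in (9) is at most $\eta$. By Jensen's inequality,

$$EF(Y(0))\le2\Big(\sum_v\omega_v\Big)^{\theta/\beta}. \tag{10}$$

*Step 2: subexponential growth.* Condition on $G$ and take $\omega_v=e^{-\gamma\operatorname{dist}(o,v)}$. The total weight is bounded by a constant for each $\gamma>0$. Vertices of $N(u)$ are within distance two of each other, so $\pi_{J(u)}\ge e^{-2\gamma}\max_{N(u)}\pi$. The last term of (9) is thus at most $2\gamma\theta(\Delta+1)$, which is less than $\eta$ for small $\gamma$.

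Hence $\mathcal LF\le\rho F$, and Dynkin's formula and (10) give the required bound. Dynkin's formula extends from finite to summable weights by dominated convergence, because $|\mathcal LF|\le CF$ and $E\sup_{s\le t}F(Y(s))<\infty$.

*Step 3: deep clusters are small.* From now on $G$ is transitive. Let $\delta:=\eta/(2\theta)$, and decrease $\varepsilon_0$ so that $\varepsilon_0\le\delta/16$.

Fix $t$ and call $v$ *deep* if $Y_v(s)>2\delta t$ for some $s\le t$. Let $U$ consist of $o$ and all vertices reachable from $o$ by successive links to deep vertices. We claim that for each $K'$ there are $\ell$ and $C$, independent of $t$, such that

$$P(|U|>\ell)\le Ce^{-K't}. \tag{11}$$

Split $[0,t]$ into $n_\delta:=\lceil4/\delta\rceil$ equal intervals. A deep vertex either has $Y_v\ge\delta t$ at the start of some interval, or has at least $\delta t$ service rings in some interval.

If $|U|>\ell$, then $B_{2\ell}(o)$ contains $\ell$ deep vertices. At least $\ell':=\lceil\ell/(2n_\delta)\rceil$ of them share the same alternative and the same interval. The number of possible choices of these vertices and of the interval does not depend on $t$.

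For the first alternative, Lemma 3 with $\alpha=\min\{1,\theta,\delta/16\}$ bounds the probability by $(3e^{-\alpha\delta t/4})^{\ell'}$. For the second, independence bounds it by

$$P\big(\mathrm{Poi}(\delta t/4)\ge\delta t\big)^{\ell'}\le e^{-\ell'\delta t/2}.$$

Taking $\ell$ large proves (11).

*Step 4: a fixed cluster.* Fix a finite set $A\ni o$ and take $\omega=\mathbf 1_A$. Let $\tau$ be the first time that $Y_v>2\delta t$ at a vertex outside $A$ that is linked to $A$.

A summand in the last term of (9) vanishes unless $u\in N^-(A)$ and $J(u)\notin A$. Before $\tau$, this forces $Y_v\le2\delta t$ throughout $N(u)$, and hence

$$\max_{N(u)}\pi\le\big(e^{\eta t}/F\big)^{\beta/\theta}.$$

The last term of (9) is therefore at most $\eta$ once $F\ge C_Ae^{\eta t}$, for a suitable constant $C_A$. Since always $\mathcal LF\le CF$, we obtain

$$\mathcal LF\le(\rho_0+2\eta)F+Ce^{\eta t}\qquad\text{before time }\tau.$$

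The event $\{U=A\}$ implies $\tau>t$. Optional stopping and (10) now give

$$E\big[e^{\theta Y_o(t)};U=A\big]\le C(1+t)e^{(\rho_0+3\eta)t}\le Ce^{\rho t}, \tag{12}$$

with a constant that depends on $A$.

*Step 5: conclusion.* Apply Lemma 2 with $L=Kt$. We have $a_\theta(t)\le e^{\rho_0t}$ and $P(Y_o(0)>Kt)\le2e^{-\theta Kt}$. For large $K$ and small $\varepsilon_0$, it follows that

$$E\big[e^{\theta Y_o(t)};Y_o(0)>2Kt\big]\le Ce^{\rho t}.$$

Next, the Cauchy–Schwarz inequality gives

$$E\big[e^{\theta Y_o(t)};Y_o(0)\le2Kt,\ |U|>\ell\big]\le e^{2\theta Kt+(e^{2\theta}-1)t/2}\,P(|U|>\ell)^{1/2}.$$

By (11), this is bounded by a constant if $\ell$ is large enough. Finally, $\{|U|\le\ell\}$ is a union of a bounded number of events $\{U=A\}$, to which (12) applies. ∎

### 6.5 A uniform moment bound

**Proposition 5.** *Let $(\theta,\rho)$ be admissible and let $p\ge1$. If $p\rho<\kappa$ and $E[a_\theta(T)^p]<1$, then $E[M_\theta(\tilde\nu_j)^p]\le C$ for all $j$ and all sufficiently small $\varepsilon$.*

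*Proof.* With the constant $C$ from the definition of admissibility, set

$$\chi(t):=(a_\theta(t)+\eta)\mathbf 1_{\{t\le t_0\}}+Ce^{\rho t}\mathbf 1_{\{t>t_0\}}.$$

Choose $t_0$ large and then $\eta>0$ small, so that $E\chi(T)^p<1$.

For $t\le t_0$, apply Lemma 2 with $a=m(\nu)$ and $L=K(1+w(\nu))$. By Markov's inequality, $P(Y_o(0)>L)\le1/K$. For large $K$ and small $\varepsilon$, the expression in braces is therefore at most $a_\theta(t)+\eta$. The event $\{Y_o(0)\le2L\}$ contributes at most $e^{2\theta L+(e^\theta-1)t_0}$ to $Ee^{\theta Y_o(t)}$, and $M_\theta(\tilde\Phi_t\nu)\le Ee^{\theta Y_o(t)}$ by (3).

For $t>t_0$ we use admissibility. Altogether,

$$M_\theta(\tilde\nu_j)\le\chi(T_j)M_\theta(\tilde\nu_{j-1})+Ce^{2\theta Kw(\tilde\nu_{j-1})}.$$

The last term is bounded in $L^p$ by Lemma 1, and $T_j$ is independent of $\tilde\nu_{j-1}$. Minkowski's inequality completes the proof. ∎

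### 6.6 Restoring the boundary

Fix integers $b\ge0$ and $j\ge1$, and let $\sigma_i:=T_1+\dots+T_i$. Conditionally on the holding times, run both the queueing system and the free system for $j$ periods, with all queues starting at

$$b':=b+\lceil\varepsilon\sigma_j\rceil .$$

In the free system, define

$$I_k:=\int_0^{\sigma_j}P\big(X_o(s)\le k\mid T_1,\dots,T_j\big)\,ds.$$

The queueing system dominates the free system, so its total idle time is at most $I_0$. By (3), its mean at time $\sigma_j$ is at most $b+1+I_0$. It also dominates the queueing system started empty, whose expected mean tends to $\bar m$ as $j\to\infty$. Consequently,

$$\bar m\le b+1+\sup_jEI_0. \tag{13}$$

*Proof of Theorem 2.* The lower bound follows from Proposition 3 and (7).

For the upper bound, take $0<\theta<\theta_0$ such that $(\theta,\rho)$ is admissible for some $\rho<\kappa$. All sufficiently small $\theta$ qualify, by Lemma 1. Under (a) or (b), every $\theta\in(0,\theta^*)$ qualifies, by (4) and Proposition 4. Under (c) the same is true by Lemma 1.

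For $s\in[\sigma_i,\sigma_{i+1}]$, the mean of the free system is $b'-\varepsilon s$. A queue of length at most $k$ therefore has depth at least

$$z_i:=b-k+\varepsilon(\sigma_j-\sigma_{i+1}).$$

By Markov's inequality and admissibility,

$$I_k\le C\sum_{i=0}^{j-1}M_\theta(\tilde\nu_i)\Big(\int_0^{T_{i+1}}e^{\rho s}ds\Big)e^{-\theta z_i}.$$

The three factors in each summand depend on disjoint sets of holding times. The first has bounded mean by Proposition 5, and the second has finite mean because $\rho<\kappa$. Since $1-Ee^{-\theta\varepsilon T}\ge c\varepsilon$ for some $c>0$, we obtain

$$EI_k\le Ce^{-\theta(b-k)}\sum_{l\ge0}\big(Ee^{-\theta\varepsilon T}\big)^l\le\frac C\varepsilon e^{-\theta(b-k)}. \tag{14}$$

Taking $b=\lceil\theta^{-1}\log(1/\varepsilon)\rceil$ in (13) gives $\bar m\le\theta^{-1}\log(1/\varepsilon)+C$. Now use (7), and let $\theta\uparrow\theta^*$ in cases (a)–(c). ∎

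*Proof of Theorem 3.* If $0<\kappa<\kappa_c$, then some $S$ has $\theta_S<\log D$, so the last claim follows from Theorem 2 and (1). The lower bound in the first claim is Proposition 2(ii).

For the upper bound, note that $h(\log D)=d^2/(d+1)$, and that $\Lambda(\theta)\le\kappa_c$ on $[0,\log D]$ by convexity. Under either hypothesis there is thus a single $\rho\in(0,\kappa)$ such that $(\theta,\rho)$ is admissible for every $\theta\in(0,\log D)$.

Choose the following constants, in this order:

- $\rho'\in(\rho,\kappa)$, and $p\in(1,2]$ with $p\rho<\kappa$;
- $\zeta\in(0,1)$ with $p(1-\zeta)>1$;
- $\delta>0$ with $P(\mathrm{Poi}(\delta z)\ge\zeta z)\le D^{-2z}$ for all $z\ge0$;
- $\theta<\log D$ so close to $\log D$ that

$$\theta':=\min\big\{2\log D,\ p(1-\zeta)\theta,\ \theta+(\rho'-\rho)\delta\big\}>\log D.$$

Since $a_\theta(t)<1$ for $t>0$, Proposition 5 gives $E[M_\theta(\tilde\nu_i)^p]\le C$.

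We first show that two deep neighbors are much rarer than one deep server. Given the holding times, let $\Pi_i(s,z)$ be the probability that two distinct vertices of $N(o)$ have depth at least $z$ at time $s$ into period $i+1$ of the free system.

If $s\le\delta z$, then either one of these vertices has had $\zeta z$ service rings, or both started the period at depth at least $(1-\zeta)z$. The initial depths are independent and $x^2\le x^p$ on $[0,1]$. Therefore

$$\Pi_i(s,z)\le D\cdot D^{-2z}+D^2M_\theta(\tilde\nu_i)^pe^{-p(1-\zeta)\theta z}.$$

If $s>\delta z$, then a union bound, mass transport and admissibility give

$$\Pi_i(s,z)\le Ce^{\rho s}M_\theta(\tilde\nu_i)e^{-\theta z}.$$

Because $P(T>s)\le Ce^{-\rho's}$, these two estimates yield

$$E\int_0^{T_{i+1}}\Pi_i(s,z)\,ds\le Ce^{-\theta'z}\qquad\text{for all }z\ge0.$$

Define $I'_k$ like $I_k$, but for the event that two distinct queues in $N(o)$ have length at most $k$. Summing over the periods as in (14), we get

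$$EI'_k\le\frac C\varepsilon e^{-\theta'(b-k)}\qquad\text{for }k\le b. \tag{15}$$

Now apply (2) to the free system with $\phi(x)=(k+1-x)^+$ and $k<b$. This function is nonnegative and vanishes at the initial value $b'$. Hence

$$I_{k+1}\ge\lambda\int_0^{\sigma_j}P\big(\underline X(s)\le k\mid T_1,\dots,T_j\big)\,ds\ge\lambda D(I_k-I'_k).$$

The second inequality uses mass transport and the bound $\mathbf 1_{\{x\ge1\}}\ge x-D\mathbf 1_{\{x\ge2\}}$, applied to the number $x$ of queues in $N(o)$ of length at most $k$.

Iterating, and using (14) with $k=b$ together with (15), we find

$$EI_0\le(\lambda D)^{-b}EI_b+\sum_{k=0}^{b-1}(\lambda D)^{-k}EI'_k\le\frac C\varepsilon(\lambda D)^{-b},$$

since $\theta'>\log D$. For $b=\lceil\log_D(1/\varepsilon)\rceil$ the right-hand side stays bounded as $\varepsilon\to0$. The theorem follows from (13) and (7). ∎

## Appendix A: Proofs of auxiliary results

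*Proof of (8).* By conditioning on $Z'$, it suffices to show that $E|g(Z)|\le3E|g(Z)-g(a)|$ for every constant $a$. This is trivial for $a=0$, and by symmetry we may assume that $a>0$.

The function $g$ is odd, and it is convex on $[0,\infty)$. Considering $z\in[0,a]$, $z\in[-a,0]$ and $z\le-a$ separately gives

$$g(a)-g(z)\ge\frac{g(a)}{2a}(a-z)\qquad\text{for all }z\le a.$$

Since $EZ=0$, we have $E(a-Z)^+\ge a$, and hence $E|g(Z)-g(a)|\ge g(a)/2$. The triangle inequality completes the proof. ∎

*Proof of Lemma 3.* By Assumption 1 there are deterministic graphs $g_n$ on $n$ vertices such that, for each $r$, all but $o(n)$ vertices have a ball of radius $r$ isomorphic to $B_r(o)$. Run the free system on $g_n$ with the given i.i.d. initial values.

We start with a global bound. Let

$$F:=\prod_v\big(1+e^{\alpha Y_v}\big)\qquad\text{and}\qquad p_v:=\frac{e^{\alpha Y_v}}{1+e^{\alpha Y_v}}.$$

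Since $p_{J(u)}\ge p_u$, we have

$$\frac{\mathcal LF}F=(e^\alpha-1)\sum_vp_v-\lambda(1-e^{-\alpha})\sum_up_{J(u)}\le n\big(h(\alpha)+\varepsilon\alpha\big).$$

Also, $EF(Y(0))\le3^n$. Let $Q$ denote the expression in square brackets in the lemma. Markov's inequality gives

$$P\big(Y_v(s)\ge k\text{ for at least }n/2\text{ vertices}\big)\le Q^n. \tag{16}$$

Next we cover half of $g_n$ by copies of $A$. Fix $r$ with $A\subset B_r(o)$, and choose a uniform vertex $x$ of $g_n$. If $B_r(x)\cong B_r(o)$, let $A'$ be the image of $A$ under a uniformly random rooted isomorphism. Otherwise let $A'$ be empty.

For a vertex $y$, the number $nP(y\in A')$ is bounded, and it depends only on the isomorphism class of $B_{2r}(y)$. It therefore takes one value, independent of $n$, at all $y$ with $B_{2r}(y)\cong B_{2r}(o)$. Since $\sum_yP(y\in A')=E|A'|\to|A|$, this value is $|A|$.

Consequently, $\lceil n/|A|\rceil$ independent samples of $A'$ cover each such $y$ with probability at least $1-e^{-1}>1/2$. For large $n$ there is thus a deterministic family of at most $\lceil n/|A|\rceil$ copies of $A$ that covers at least $n/2$ vertices.

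Let $P_A$ be the probability on the left-hand side of the lemma. By locality, the corresponding event for each copy has probability at least $P_A-\epsilon_r$, where $\epsilon_r\to0$ as $r\to\infty$. These events are all increasing in $Y$. Association and (16) therefore give

$$\big((P_A-\epsilon_r)^+\big)^{\lceil n/|A|\rceil}\le Q^n.$$

Take $n$-th roots, let $n\to\infty$, and then let $r\to\infty$. We conclude that $P_A\le Q^{|A|}$. ∎
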